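\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[The price of an unknown horizon]{The price of an unknown horizon in prediction with expert advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study prediction with $n$ experts when the regret has to stay below $c\sqrt t$ at every time $t$. For gains in $[-1,1]$, we prove that the smallest possible $c$ is
$$\sqrt{2\ln n+2\ln\ln n+O(1)}.$$
This determines the order of the extra cost of not knowing the horizon. We treat the regret bound as a no-borrowing constraint, whose dual elements are products of a martingale density and a nonincreasing process. The upper bound is achieved by an explicit strategy, which also gives a relative entropy bound with the optimal leading constant. The lower bound comes from an adversary who correlates the experts with the process that ends the game.
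\end{abstract}
\maketitle

\section{Introduction}

Prediction with expert advice is the basic model of online learning, and its minimax regret is among the most studied quantities of that field. Suppose that there are $n$ experts with gains in $[-1,1]$. If the horizon $T$ is known, exponential weights guarantee regret $\sqrt{2T\ln n}$, and independent fair coins show that this is asymptotically optimal, see \cite{CFH,CL}. If the horizon is unknown, one asks for the smallest constant $\gamma_n$ such that a single strategy keeps the regret below $\gamma_n\sqrt t$ for \emph{all} $t$. One terminal constraint is then replaced by infinitely many.

Decreasing learning rates give $\gamma_n\le2\sqrt{\ln n}$, see \cite{CZ}. For two experts, Luo and Schapire \cite{LS} showed that an unknown horizon is strictly more costly than a known one. Harvey, Liaw, Perkins, and Randhawa \cite{HLPR} found $\gamma_2=1.3069\ldots$ and left open the behavior of $\gamma_n$ for large $n$. Harvey, Liaw, and Portella obtained the leading term $\sqrt{2\ln n}$ against independent Brownian experts \cite{HLP1}, and proved a corresponding inequality for stopped martingales \cite{HLP2}. A recent preprint \cite{Cai} obtains this leading term against arbitrary gains, with a bound of the form
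$$\gamma_n^2\le2\ln n+O\big(\sqrt{\ln n\,\ln\ln n}\big).$$
We quote \cite{HLP2} and \cite{Cai} from memory and have not been able to check them. No proof below depends on them, and we claim no priority for the leading term. The best lower bound known to us is the one inherited from a fixed horizon, $\gamma_n^2\ge2\ln n-\ln\ln n-O(1)$.

These bounds do not tell how much an unknown horizon costs when $n$ is large, or whether it costs anything. We answer this by improving both of them:
\begin{equation}\label{headline}
\gamma_n^2=2\ln n+2\ln\ln n+O(1).
\end{equation}

Our approach is taken from the work of Mostovyi and S\^irbu \cite{MS} on consumption from labor income. There, wealth must remain nonnegative at all stopping times in an incomplete market. Convexifying these constraints produces nonincreasing processes $D$, as in the complete models of \cite{HP,EJ}, and incompleteness produces martingale densities $Z$. The dual domain is generated by the products $ZD$, and at the optimum $D$ decreases only when the constraint binds.

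An anytime regret bound is a constraint of this kind. The allowance $c\sqrt t$ is the cumulative income, and the lead of the best expert is a liability. The factor $Z$ describes how the adversary correlates the experts, and $D$ describes when it ends the game. The classical lower bounds use independent coins, so that $Z\equiv1$. To reach \eqref{headline}, we design the two factors together.

The specific contributions are the following.
\begin{itemize}
\item We characterize all achievable regret bounds in terms of the products $ZD$, which gives a variational formula for $\gamma_n$. Dualities of this type for a fixed or geometric horizon appear in \cite{AABR,GPS}, and stopping times were used for the lower bound in \cite{HLPR}.
\item We give a strategy that attains the upper bound in \eqref{headline} and solves one scalar equation per round. With a prior, it bounds the regret against every mixture of experts with the optimal leading constant; compare \cite{Neg,ZCP,HLP1}.
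\item We construct an adversary that attains the lower bound in \eqref{headline}. This is the main new step. A common Brownian factor ends the game, and every expert is exposed to that factor by an amount that depends on its own record.
\end{itemize}
We do not identify the bounded term in \eqref{headline}.

{\bf Organization of the paper}. Section \ref{secModel} describes the game and states the main theorem. Section \ref{secDual} contains the duality. The upper bound is proved in Section \ref{secUpper} and the lower bound in Section \ref{secLower}.

\section{Model}\label{secModel}

Fix $n\ge2$, and let $\Sigma$ be the set of probability vectors in $\mathbb R^n$. For $x\in\mathbb R^n$, write $x^*:=\max_ix^i$ and $\bar x:=\frac1n\sum_ix^i$. For a sequence $Y$, write $\Delta Y_t:=Y_t-Y_{t-1}$.

In round $t=1,2,\dots$, the forecaster chooses $p_t\in\Sigma$, and then a vector of gains $g_t\in[-1,1]^n$ is revealed. A \emph{strategy} specifies $p_t$ as a function of $g_1,\dots,g_{t-1}$. With $G_t:=g_1+\dots+g_t$, the \emph{regret} is
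$$R_t:=G_t^*-\sum_{s\le t}p_s\cdot g_s.$$
For gains or losses in $[0,1]$, all regret bounds below are to be halved.

A \emph{budget} is a real sequence $b=(b_t)_{t\ge0}$ with $b_0=0$. Let $\mathcal K$ be the set of budgets for which some strategy ensures $R_t\le b_t$ for all $t$ and all sequences of gains. We set
$$\gamma_n:=\inf\{c:\ (c\sqrt t)_{t\ge0}\in\mathcal K\}.$$
With $L_t:=G_t^*-\bar G_t$, we have
\begin{equation}\label{wealth}
b_t-R_t=\sum_{s\le t}(p_s\cdot g_s-\bar g_s)+b_t-L_t.
\end{equation}
The right-hand side is the wealth of an investor who trades the relative performance of the experts, receives the income $b$, and pays the liability $L$. Thus $b\in\mathcal K$ means that this investor never has to borrow.

We turn to the dual objects. On a filtered probability space, call an adapted sequence $g_t\in\{-1,1\}^n$ \emph{balanced} if $\E[g^i_t\mid\F_{t-1}]$ does not depend on $i$. A \emph{survival process} is an adapted nonincreasing process $D$ with $D_0=1$ that vanishes from some deterministic time on. An example is $D_t=1_{\{\tau>t\}}$, where $\tau\ge1$ is a bounded stopping time. If $Y_0=0$, summation by parts gives
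\begin{equation}\label{parts}
\sum_{t\ge1}D_{t-1}\Delta Y_t=\sum_{t\ge1}(D_{t-1}-D_t)Y_t.
\end{equation}

On the canonical space $(\{-1,1\}^n)^{\mathbb N}$, let $\PP$ be the law of independent fair signs. Let $\mathcal Z$ be the set of density processes $Z_t=\frac{d\QQ}{d\PP}\big|_{\F_t}$ of the laws $\QQ$ under which the coordinate process is balanced. Let $\mathcal D$ be the set of survival processes on this space.

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that
$$\big|\gamma_n^2-2\ln n-2\ln\ln n\big|\le C\quad\text{for every }n\ge2.$$
\end{Theorem}

\begin{Remark}
Let $v_n(T)$ be the minimax regret for a known horizon $T$, and let $\gamma_n^{\rm fix}:=\sup_Tv_n(T)/\sqrt T$. The classical bounds \cite[Chapters 2 and 3]{CL} are $m_n\le\gamma^{\rm fix}_n\le\sqrt{2\ln n}$. Here $m_n$ is the expected maximum of $n$ independent standard normal variables, so that $m_n^2=2\ln n-\ln\ln n+O(1)$. Theorem \ref{main} therefore shows that $\gamma_n-\gamma_n^{\rm fix}$ is of exact order $\ln\ln n/\sqrt{\ln n}$ as $n\to\infty$.
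\end{Remark}

\section{Duality and complementary slackness}\label{secDual}

\begin{Theorem}\label{thmDual}
A budget $b$ belongs to $\mathcal K$ if and only if
\begin{equation}\label{budget}
\E\Big[\sum_{t\ge1}Z_tD_{t-1}\Delta L_t\Big]\le\E\Big[\sum_{t\ge1}Z_tD_{t-1}\Delta b_t\Big]\quad\text{for all }Z\in\mathcal Z,\ D\in\mathcal D.
\end{equation}
In particular, the infimum that defines $\gamma_n$ is attained, and
$$\gamma_n=\sup_{Z\in\mathcal Z,\,D\in\mathcal D}\frac{\E\big[\sum_tZ_tD_{t-1}\Delta L_t\big]}{\E\big[\sum_tZ_tD_{t-1}(\sqrt t-\sqrt{t-1})\big]}.$$
\end{Theorem}

\begin{Lemma}\label{lemSlack}
On any filtered probability space, let $g$ be balanced and let $D$ be a survival process. Then, for every strategy and every budget,
$$\E\Big[\sum_{t\ge1}D_{t-1}(\Delta b_t-\Delta L_t)\Big]=\E\Big[\sum_{t\ge1}(D_{t-1}-D_t)(b_t-R_t)\Big].$$
\end{Lemma}
\begin{proof}
Apply \eqref{parts} to \eqref{wealth}. Since $g$ is balanced, each term $D_{t-1}(p_t\cdot g_t-\bar g_t)$ has mean zero.
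\end{proof}

This is the complementary slackness relation. If a strategy keeps $R\le b$, then the left-hand side vanishes exactly when $D$ decreases only at times at which $R_t=b_t$.

\begin{proof}[Proof of Theorem \ref{thmDual}]
Necessity follows from Lemma \ref{lemSlack}, applied under the law with density $Z$. For sufficiency we use a Snell envelope over all balanced laws, as in \cite[Section 3.1]{MS}.

Fix $T$. Let $\mathcal B$ be the set of probability measures on $\{-1,1\}^n$ whose coordinates have equal means. Put $V_T(x):=x^*-b_T$ and, going backwards,
\begin{align*}
U_{t}(x)&:=\max_{\mu\in\mathcal B}\int\big(V_{t+1}(x+g)-\bar g\big)\,\mu(dg),&&0\le t<T,\\
V_{t}(x)&:=\max\{x^*-b_t,\,U_t(x)\},&&1\le t<T.
\end{align*}
All these functions are convex, and nondecreasing in each coordinate.

Let $\QQ$ draw $g_{t+1}$ from a maximizer for $U_t(G_t)$ if $t<T$, and from fair coins afterwards. Let $\tau$ be the first $t\ge1$ with $V_t(G_t)=G_t^*-b_t$. By \eqref{parts} and \eqref{budget} with $D_t=1_{\{\tau>t\}}$,
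$$U_0(0)=\E^{\QQ}[L_\tau-b_\tau]\le0.$$

By von Neumann's minimax theorem,
$$\min_{p\in\Sigma}\max_{g\in\{-1,1\}^n}\big(V_t(x+g)-p\cdot g\big)=\max_\mu\Big(\int V_t(x+g)\,\mu(dg)-\max_i\int g^i\,\mu(dg)\Big),$$
where $\mu$ runs over all probability measures on $\{-1,1\}^n$. Given $\mu$, we may switch coordinates from $-1$ to $1$ at random so as to raise every mean to the largest one. This does not decrease the first integral. Hence the right-hand side is at most $U_{t-1}(x)$.

Consequently, there is $p_t(x)\in\Sigma$ with
$$V_t(x+g)\le U_{t-1}(x)+p_t(x)\cdot g$$
for all $g\in\{-1,1\}^n$ and, by convexity, for all $g\in[-1,1]^n$. Playing $p_t=p_t(G_{t-1})$ gives
$$G_t^*-b_t\le V_t(G_t)\le U_0(0)+\sum_{s\le t}p_s\cdot g_s,\qquad1\le t\le T,$$
so that $R_t\le b_t$ up to time $T$.

The strategies with this property form a nonempty closed subset of a product of copies of $\Sigma$. These subsets decrease in $T$, so Tychonoff's theorem yields a strategy that works for every $T$. The last assertions follow by taking $b_t=c\sqrt t$.
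\end{proof}

\begin{Corollary}\label{corWeak}
On any filtered probability space, let $g_t\in\{-1,1\}^n$ be martingale differences and let $D$ be a survival process. Then
$$\E\Big[\sum_{t\ge1}(D_{t-1}-D_t)\big(G_t^*-\gamma_n\sqrt t\big)\Big]\le0.$$
\end{Corollary}
\begin{proof}
Use Lemma \ref{lemSlack} with $b_t=\gamma_n\sqrt t$, the identity \eqref{parts}, and $\E[D_{t-1}\bar g_t]=0$.
\end{proof}

\section{An explicit strategy}\label{secUpper}

Let $H$ be the even convex function determined by
$$H''(y)=e^{y^2/2},\qquad H(0)=H'(0)=0,$$
and let $\lambda_n>0$ solve $H(\lambda_n)=n$. By l'H\^opital's rule, $H(y)\sim e^{y^2/2}/y^2$ as $y\to\infty$. Therefore
\begin{equation}\label{lambda}
\lambda_n^2=2\ln n+2\ln\ln n+2\ln2+o(1).
\end{equation}
For $t\ge1$, define the convex nondecreasing function
$$\psi_t(x):=\sqrt t\,\big(H(x^+/\sqrt t)-1\big).$$
Let $\psi_0(x):=0$ for $x\le0$, and $\psi_0(x):=\infty$ for $x>0$.

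Fix $\varepsilon>0$ and a prior $\alpha\in\Sigma$ with positive entries. In round $t$, play
\begin{equation}\label{strategy}
p^i_t:=\frac{\varepsilon\alpha^i}2\Big(\psi_t(G^i_{t-1}-\theta_t+1)-\psi_t(G^i_{t-1}-\theta_t-1)\Big),
\end{equation}
where $\theta_t\in\mathbb R$ is chosen so that $\sum_ip_t^i=1$. This is possible, because the sum is continuous in $\theta_t$, vanishes for large $\theta_t$, and tends to infinity as $\theta_t\to-\infty$.

The function $H$ goes back to Davis \cite{Davis}. It was brought to online learning in \cite{HLPR} and used further in \cite{ZCP,HLP1,HLP2}. Normalization by a shift is familiar from \cite{AB,Neg}. Lemma \ref{lemChord} below allows us to combine the two in discrete time without any loss.

\begin{Theorem}\label{thmUpper}
The strategy \eqref{strategy} has the following properties, for all $t\ge1$ and all sequences of gains.

$(i)$ If $\alpha$ is uniform and $\varepsilon=n/H'(\lambda_n)$, then $R_t\le\lambda_n\sqrt t$.

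$(ii)$ If $\varepsilon=1$, then for every $u\in\Sigma$, with ${\rm KL}(u\|\alpha):=\sum_iu^i\ln(u^i/\alpha^i)$,
$$u\cdot G_t-\sum_{s\le t}p_s\cdot g_s\le\sqrt{2t\,{\rm KL}(u\|\alpha)}+3\sqrt t.$$
\end{Theorem}

The factor $2$ in $(ii)$ cannot be reduced, as is seen by taking $\alpha$ uniform and $u$ a vertex.

\begin{Lemma}\label{lemChord}
For all integers $t\ge1$ and all real $x$ and $m$,
$$\frac{1+m}2\psi_t(x+1)+\frac{1-m}2\psi_t(x-1)\le\psi_{t-1}(x+m).$$
\end{Lemma}
\begin{proof}
For $t\ge0$, set
$$\phi_t(x):=\sqrt{\frac2\pi}\int_0^\infty\Big(\cosh(\eta x)e^{-\eta^2t/2}-1\Big)\frac{d\eta}{\eta^2}.$$
If $t>0$, then $\phi_t(0)=-\sqrt t$, $\phi_t'(0)=0$, and $\phi_t''(x)=t^{-1/2}e^{x^2/(2t)}$. Thus $\phi_t(x)=\sqrt t\,(H(x/\sqrt t)-1)$. Also, $\phi_0$ vanishes at $0$ and is infinite elsewhere. It follows that $\psi_t(x)=\min_{y\ge x}\phi_t(y)$ for every $t\ge0$, and that $\psi_t$ is nonincreasing in $t$.

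If $|m|>1$, convexity bounds the left-hand side by $\psi_t(x+m)\le\psi_{t-1}(x+m)$.

If $|m|\le1$, let $\xi$ be a sign with mean $m$. Hoeffding's lemma gives
$$\E\cosh(\eta(y+\xi))\le e^{\eta^2/2}\cosh(\eta(y+m)).$$
Hence $\E\psi_t(x+\xi)\le\E\phi_t(y+\xi)\le\phi_{t-1}(y+m)$ for every $y\ge x$. It remains to minimize over $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUpper}]
Put $\theta_0:=0$ and
$$\Psi_t:=\theta_t+\varepsilon\sum_i\alpha^i\psi_t(G^i_t-\theta_t),$$
so that $\Psi_0=0$. Fix $t\ge1$, and let $x^i:=G^i_{t-1}-\theta_t$ and $m:=\theta_t-\theta_{t-1}$. Let $\ell_i$ be the affine function that agrees with $\psi_t(x^i+\cdot)$ at $\pm1$. Its slope is $p^i_t/(\varepsilon\alpha^i)$. By convexity and Lemma \ref{lemChord},
$$\psi_t(x^i+g^i_t)\le\ell_i(g^i_t)\le\psi_{t-1}(x^i+m)+\frac{p^i_t}{\varepsilon\alpha^i}(g^i_t-m).$$
Multiplying by $\varepsilon\alpha^i$ and summing, we get $\Psi_t\le\Psi_{t-1}+p_t\cdot g_t$. Therefore, for every $u\in\Sigma$,
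\begin{equation}\label{general}
u\cdot G_t-\sum_{s\le t}p_s\cdot g_s\le u\cdot G_t-\Psi_t\le\sqrt t\,\Big(\varepsilon+\sum_i\max_{y\ge0}\big(u^iy-\varepsilon\alpha^iH(y)\big)\Big).
\end{equation}

In case $(i)$, take $u$ to be a vertex. The only nonzero maximum is attained at $y=\lambda_n$ and equals $\lambda_n-\varepsilon$. This proves $(i)$.

In case $(ii)$, the $i$-th maximum is at most $u^iy_i$, where $H'(y_i)=u^i/\alpha^i$. Since $H'(y)\ge e^{(y-1)^2/2}$ for $y\ge1$, we have $y_i\le1+\sqrt{2\ln^+(u^i/\alpha^i)}$. Since $r\ln(1/r)\le1/e$, we also have
$$\sum_iu^i\ln^+(u^i/\alpha^i)\le{\rm KL}(u\|\alpha)+1/e.$$
By Jensen's inequality, the coefficient of $\sqrt t$ in \eqref{general} is at most $2+\sqrt{2{\rm KL}(u\|\alpha)+2/e}$. This proves $(ii)$.
\end{proof}

\section{Structure of nearly optimal dual elements}\label{secLower}

In this section, $n$ exceeds a sufficiently large absolute constant. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We define $z>1$ by
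\begin{equation}\label{defz}
nze^{-z^2/2}=1.
\end{equation}

\begin{Theorem}\label{thmLower}
We have $\gamma_n\ge z+\dfrac{\ln z-C}z$.
\end{Theorem}

We describe the adversary in continuous time. Let $W,B^1,\dots,B^n$ be independent Brownian motions with $W_0=1$ and $B_0=0$, in their augmented filtration. Let $\sigma$ be the first zero of $W$. Define
\begin{equation}\label{defrho}
\rho^i_t:=\begin{cases}\dfrac t{B^i_tW_t}&\text{if }0<t<\sigma,\quad B^i_tW_t\ge t,\quad B^i_t\le\frac z8\sqrt t,\\[2mm]0&\text{otherwise.}\end{cases}
\end{equation}
The cumulative gain of expert $i$ is
\begin{equation}\label{defX}
X^i_t:=\int_0^t\rho^i_s\,dW_s+\int_0^t\sqrt{1-(\rho^i_s)^2}\,dB^i_s.
\end{equation}
Each $X^i$ is a standard Brownian motion, by L\'evy's theorem. The game will end in $[\sigma,2\sigma]$, at a time when some $B^i_t$ is close to $z\sqrt t$.

\begin{Remark}
The following heuristic explains \eqref{defrho} and is not used in the proofs. Rescale time so that $\sigma=1$. Seen from the end of the game, $W$ has drift about $1/W$, and the winning $B^i$ has a drift $a$ of order $z$. The exposure $\rho=1/(aW)$ raises the drift of the winner by about $1/(2aW^2)$. As $\E W_t^{-2}\approx1/t$, the total gain over $z^{-2}<t<1$ is about $(\ln z)/a$.

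In \eqref{defrho}, every expert estimates $a$ by $B^i_t/t$. The condition $B^i_t\le z\sqrt t/8$ removes the exposure of the winner before $W$ falls to zero. Finally, $\E\sqrt\sigma$ diverges logarithmically, which will make both the start of the game and its truncation negligible.
\end{Remark}

\subsection{Passage from continuous to discrete time}

\begin{Lemma}\label{lemTransfer}
Let $\rho^1,\dots,\rho^n$ be arbitrary predictable processes with values in $[0,1]$, and let $X$ be given by \eqref{defX}. Then $\E X^*_\tau\le\gamma_n\E\sqrt\tau$ for every bounded stopping time $\tau$.
\end{Lemma}
\begin{proof}
{\it Step 1.} Write $Y=(W,B)$, and consider a grid $t_k=k\delta$, $0\le k\le K$. Suppose that $\rho^i=r^i_k(Y_{t_0},\dots,Y_{t_k})$ on $(t_k,t_{k+1}]$, where the $r^i_k$ are continuous and take values in a compact subset of $[0,1)$. Let $1=d_0\ge d_1\ge\dots\ge d_K=0$, where $d_k$ is a continuous function of $Y_{t_0},\dots,Y_{t_k}$. We claim that
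\begin{equation}\label{step1}
\E\Big[\sum_{k=1}^K(d_{k-1}-d_k)\big(X^*_{t_k}-\gamma_n\sqrt{t_k}\big)\Big]\le0.
\end{equation}

Given $N$, we construct $KN$ rounds of the game, together with vectors $Y^N_{t_k}$, starting from $Y^N_{t_0}=Y_0$. In a round $s\in(kN,(k+1)N]$, let $r^i:=r^i_k(Y^N_{t_0},\dots,Y^N_{t_k})$. Draw a fair sign $w_s$, and then conditionally independent signs $g^i_s$ with means $r^iw_s$. Put
$$\xi^i_s:=\frac{g^i_s-r^iw_s}{\sqrt{1-(r^i)^2}},\qquad Y^N_{t_{k+1}}:=Y_0+\sqrt{\delta/N}\sum_{s\le(k+1)N}(w_s,\xi_s).$$
The vectors $(w_s,\xi_s)$ are uniformly bounded martingale differences with identity conditional covariance. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $(Y^N_{t_k})_k$ converges in law to $(Y_{t_k})_k$.

Moreover, $\sqrt{\delta/N}\,G_{kN}$ is bounded in $L^2$, and it is the same continuous function of $Y^N$ as $X_{t_k}$ is of $Y$. Apply Corollary \ref{corWeak} to the survival process that equals $d_k(Y^N_{t_0},\dots,Y^N_{t_k})$ in the rounds $kN\le s<(k+1)N$. Multiplying by $\sqrt{\delta/N}$ and letting $N\to\infty$, we obtain \eqref{step1}.

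{\it Step 2.} Every $\F_t$-measurable variable with values in $[0,1]$ is a limit in probability of continuous $[0,1]$-valued functions of finitely many values of $Y$ at dyadic times in $[0,t]$. Hence, on a bounded interval, a general $\rho$ is a limit in $(dt\times\PP)$-measure of processes as in Step 1 with dyadic grids. By It\^o's isometry, the corresponding $X_t$ converge in $L^2$.

Let $\tau$ take positive dyadic values $u_1<\dots<u_m$. Approximate $1_{\{\tau>u_j\}}$ by such a continuous function $f_j$, with $f_m=0$, and use $d_k=\prod_{u_j\le t_k}f_j$ on a common refinement of the grids. In the limit, \eqref{step1} becomes the assertion for $\tau$. Every bounded stopping time is a decreasing limit of stopping times of this form.
\end{proof}

\subsection{Ending the game}

The next lemma concerns $B$ alone. Its proof uses the method of mixtures of Robbins and Siegmund \cite{RS}.

\begin{Lemma}\label{lemStop}
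There are a stopping time $\nu\in[1,2]$, an event $S$, and an index $I$, all determined by $(B_t)_{1\le t\le2}$, such that:

$(i)$ $\PP(S^c)\le z^{-4}$, and $\nu=2$ on $S^c$;

$(ii)$ $|B^I_1-z/\sqrt\nu|\le3$ on $S$;

$(iii)$ $\E\big[B^I_\nu-z\sqrt\nu\,;S\big]\ge-C/z$.
\end{Lemma}
\begin{proof}
For $1\le j\le J:=\lfloor\frac12\log_2z\rfloor$, put
$$T_j:=[2-2^{1-j},\,2-2^{-j}],\qquad z_j:=z-2j/z.$$
Say that expert $i$ has a \emph{$j$-hit} at time $t$ if
$$t\in T_j,\qquad B^i_t=z_j\sqrt t,\qquad|B^i_1-z/\sqrt t|\le3.$$
Let $q_j$ be the probability that a given expert has a $j$-hit. We first show that
\begin{equation}\label{hit}
q_j\ge c\,3^j/n.
\end{equation}

The map $t\mapsto z_j/\sqrt t$ sends each third of $T_j$ onto an interval of length at least $2^{-j}z/20>1$. Let $\Lambda$ be the image of the middle third. Let $\QQ$ be the law under which $B^1_t=\eta t+\beta_t$, where $\eta$ is uniform on $\Lambda$ and $\beta$ is an independent Brownian motion. For $t\ge1$, its density process with respect to the Wiener measure satisfies
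\begin{equation}\label{mixture}
\frac1{|\Lambda|}\int_\Lambda e^{\eta B^1_t-\eta^2t/2}\,d\eta\le\frac{\sqrt{2\pi}}{|\Lambda|}\,e^{(B^1_t)^2/(2t)}.
\end{equation}

The event $\{\sup_{t\le2}|\beta_t|\le1\}$ has a positive probability $c_0$. On this event, the function
$$B^1_t-z_j\sqrt t=\beta_t+t\big(\eta-z_j/\sqrt t\big)$$
is negative at the left endpoint of $T_j$ and positive at the right one. At any zero $t\in T_j$, we have $|\eta-z_j/\sqrt t|\le1$, and so $|B^1_1-z/\sqrt t|\le2+2j/z\le3$. Thus a $j$-hit occurs with $\QQ$-probability at least $c_0$.

Evaluating \eqref{mixture} at the first $j$-hit, we get
$$q_j\ge\frac{c_0|\Lambda|}{\sqrt{2\pi}}\,e^{-z_j^2/2}\ge c\,2^{-j}e^{2j}\,ze^{-z^2/2}.$$
In view of \eqref{defz} and $e^2/2>3$, this proves \eqref{hit}.

Let $S$ be the event that some expert has a $j$-hit for some $j\le J$. On $S$, let $\nu$ be the time of the first hit, and let $(j_*,I)$ be the lexicographically smallest pair such that expert $I$ has a $j_*$-hit at $\nu$. On $S^c$, put $\nu:=2$, $I:=1$, and $j_*:=J+1$. Then $(ii)$ holds by definition.

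By independence of the experts and \eqref{hit},
$$\PP(j_*>j)\le(1-q_j)^n\le e^{-c3^j},\qquad1\le j\le J.$$
Taking $j=J$ gives $(i)$. Summing over $j$ gives $\E j_*\le C$. This implies $(iii)$, because $B^I_\nu-z\sqrt\nu=-2j_*\sqrt\nu/z$ on $S$.
\end{proof}

\subsection{The gain from the common factor}

We use the following classical fact, see \cite{Wil}. Conditionally on $\sigma=s$, the process $(W_t)_{t\le s}$ is a three-dimensional Bessel bridge from $1$ to $0$.

Divide time by $s$ and space by $\sqrt s$. This leaves \eqref{defrho} and \eqref{defX} unchanged in form. The rescaled $W$ is the modulus of a Brownian bridge in $\mathbb R^3$, which runs in unit time from a point of norm $w_0=s^{-1/2}$ to the origin. Its martingale part is a Brownian motion, and its drift is
$$\frac1{W_t}-\frac{W_t}{1-t}.$$
Put $v_t:=t(1-t)$. Bounding the Gaussian density by its maximum, we get
\begin{equation}\label{density}
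\E f(W_t)\le Cv_t^{-3/2}\int_0^\infty f(w)w^2\,dw,\qquad f\ge0.
\end{equation}
For $w_0\le1$, we also have
\begin{equation}\label{moments}
\E W_t^{-2}\le C/v_t,\qquad\E W_t^2\le4(1-t).
\end{equation}
The first bound follows from \eqref{density} with $f(w)=w^{-2}1_{\{w^2\le v_t\}}$. The second holds because $\E W_t^2=(1-t)^2w_0^2+3v_t$.

\begin{Lemma}\label{lemGain}
There is $w(n)\in(0,1]$ with the following property. Let $W$ be the Bessel bridge above, with $0<w_0\le w(n)$. Let $B_t=at+\beta_t$, $0\le t\le1$, where $a\in[z/2,2z]$ and $\beta$ is a standard one-dimensional Brownian bridge independent of $W$. Define $\rho$ and $X$ by \eqref{defrho} and \eqref{defX}, with $B$ in place of $B^i$ and $\sigma=1$. Then
$$\E[X_1-B_1]\ge\frac{\ln z-C}a.$$
\end{Lemma}
\begin{proof}
Let $h(\rho):=1-\sqrt{1-\rho^2}$. On $[0,1]$, we have
$$0\le h(\rho)\le\tfrac12\rho^2+\tfrac12\rho^4\le\rho.$$
The drift of $B$ is $a-\beta_t/(1-t)$, and $X-B=\int\rho\,dW-\int h(\rho)\,dB$. Therefore
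$$\E[X_1-B_1]=\int_0^1\E F_t\,dt,\qquad F_t:=\frac{\rho_t}{W_t}-ah(\rho_t)-\frac{\rho_tW_t-h(\rho_t)\beta_t}{1-t}.$$
All terms are integrable by \eqref{moments}. We split the expectation according to the event
$$\Gamma_t:=\{|\beta_t|\le at/2\},\qquad\PP(\Gamma_t^c)\le2e^{-a^2t/8}.$$

{\it Step 1: the complement of $\Gamma_t$.} We always have $F_t\ge-a-(W_t+|\beta_t|)/(1-t)$. By \eqref{moments} and the Cauchy--Schwarz inequality,
$$\int_0^1\E[F_t;\Gamma_t^c]\,dt\ge-\int_0^1\Big(2ae^{-a^2t/8}+\frac{Ce^{-a^2t/16}}{\sqrt{1-t}}\Big)dt\ge-\frac Ca.$$

{\it Step 2: the error terms on $\Gamma_t$.} On $\Gamma_t$, we have $zt/4\le at/2\le B_t\le3zt$. By \eqref{defrho}, the following hold on $\Gamma_t$:
\begin{enumerate}
\item[(a)] $\rho_t\le\min\{1,2/(aW_t)\}$;
\item[(b)] $\rho_t=0$ if $t>1/4$;
\item[(c)] $\rho_t\ne0$ if $0<t\le1/576$ and $W_t>4/z$.
\end{enumerate}
Set $M_t:=\rho_t/W_t-a\rho_t^2/2$. For $t>1/4$, both $F_t$ and $M_t$ vanish on $\Gamma_t$, by (b). For $t\le1/4$, property (a) gives
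$$M_t-F_t\le\frac a2\min\Big\{1,\frac{16}{a^4W_t^4}\Big\}+\frac8{3a}\Big(1+\frac{|\beta_t|}{W_t}\Big)\quad\text{on }\Gamma_t.$$
By \eqref{density}, the first term on the right has expectation at most $Ca\min\{1,a^{-3}t^{-3/2}\}$, whose integral over $t$ is at most $C/a$. By \eqref{moments}, $\E[|\beta_t|/W_t]\le C$. Hence
$$\int_0^1\E[F_t;\Gamma_t]\,dt\ge\int_0^1\E[M_t;\Gamma_t]\,dt-\frac Ca.$$

{\it Step 3: the main term.} On $\Gamma_t\cap\{\rho_t\ne0\}$, we have
$$M_t=\frac1{2aW_t^2}\Big(1-\frac{\beta_t^2}{B_t^2}\Big)\ge\frac1{2aW_t^2}\Big(1-\frac{4\beta_t^2}{a^2t^2}\Big)\ge0.$$
The last bracket is negative outside $\Gamma_t$. Its expectation over $\Gamma_t$ is therefore at least $1-4/(a^2t)\ge1-16/(z^2t)$. Using (c) and the independence of $W$ and $\beta$, we get
$$\int_0^1\E[M_t;\Gamma_t]\,dt\ge\frac{A(w_0)}{2a},$$
where
$$A(w_0):=\int_{16/z^2}^{1/576}\E\big[W_t^{-2};W_t>4/z\big]\Big(1-\frac{16}{z^2t}\Big)dt$$
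does not depend on $a$.

For $w_0=0$, we have $\E W_t^{-2}=1/v_t\ge1/t$, because the reciprocal of a $\chi^2$ variable with three degrees of freedom has mean $1$. By \eqref{density}, $\E[W_t^{-2};W_t\le4/z]\le Ct^{-3/2}/z$ on the range of integration. Thus
$$A(0)\ge\int_{16/z^2}^{1/576}\Big(\frac1t-\frac{16}{z^2t^2}-\frac C{zt^{3/2}}\Big)dt\ge2\ln z-C.$$
By Fatou's lemma, $\liminf_{w_0\downarrow0}A(w_0)\ge A(0)$. We choose $w(n)$ so that $A(w_0)\ge A(0)-1$ for $w_0\le w(n)$, and combine the three steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLower}]
Return to the processes \eqref{defrho} and \eqref{defX}. Apply Lemma \ref{lemStop} to $(B_{\sigma t}/\sqrt\sigma)_{t\ge0}$, which is a Brownian motion independent of $W$, and put $\tau:=\sigma\nu$. This is a stopping time with values in $[\sigma,2\sigma]$.

{\it Step 1.} Let $s_0:=w(n)^{-2}$. We show that there is an absolute constant $C_1$ such that $\zeta:=z+(\ln z-C_1)/z$ satisfies
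\begin{equation}\label{conditional}
\E\big[X^*_\tau-\zeta\sqrt\tau\mid\sigma\big]\ge\frac{\sqrt\sigma}z\quad\text{on }\{\sigma\ge s_0\}.
\end{equation}

Condition on $\sigma=s\ge s_0$ and rescale, so that $\sigma=1$ and $\tau=\nu$. Let $\mathcal H$ be generated by $(B_t)_{t\ge1}$. Then $\nu$, $S$, and $I$ are $\mathcal H$-measurable. Given $\mathcal H$, the processes $(B^i_t)_{t\le1}$ are independent Brownian bridges, independent of the Bessel bridge $W$.

These conditionings amount to initial enlargements of the filtration in which the integrators remain semimartingales. They do not change the integrals in \eqref{defX}. This is clear for simple integrands, and it extends to bounded predictable ones by the monotone class theorem.

On $S$, Lemma \ref{lemStop}$(ii)$ shows that $a:=B^I_1$ lies in $[z/2,2z]$ and that $a\sqrt\nu\le z+5$. Lemma \ref{lemGain} then gives
$$\E[X^I_1-B^I_1\mid\mathcal H]\ge\frac{\ln z-C}{z+5}\sqrt\nu\ge\frac{\ln z}z\sqrt\nu-\frac Cz\quad\text{on }S.$$
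Since $\rho$ vanishes after time $1$, we have $X^*_\nu\ge B^I_\nu+X^I_1-B^I_1$. With Lemma \ref{lemStop}$(iii)$, this yields
$$\E\Big[X^*_\nu-\Big(z+\frac{\ln z}z\Big)\sqrt\nu\,;S\Big]\ge-\frac Cz.$$

On $S^c$, we use $X^*_\nu\ge X^1_2$. Conditionally on $\sigma$ alone, the martingale part of $X^1_2$ has second moment $2$. Its drift part has $L^2$ norm at most
$$\int_0^1\Big(\big\|W_t^{-1}\big\|_2+\frac{\|W_t\|_2}{1-t}\Big)dt\le C,$$
by \eqref{moments}. Hence the contribution of $S^c$ is at least $-(C+3z)\PP(S^c)^{1/2}\ge-C/z$.

As $\nu\ge1$, a sufficiently large $C_1$ gives $\E[X^*_\nu-\zeta\sqrt\nu]\ge1/z$. Undoing the scaling, we obtain \eqref{conditional}.

{\it Step 2.} For $T>s_0$, define $\tau_T:=\tau$ on $\{\sigma\le T\}$ and $\tau_T:=T$ on $\{\sigma>T\}$. This is a stopping time bounded by $2T$. We split $\E[X^*_{\tau_T}-\zeta\sqrt{\tau_T}]$ into three parts.

The part on $\{\sigma\le s_0\}$ is finite and does not depend on $T$.

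The density of $\sigma$ is $(2\pi s^3)^{-1/2}e^{-1/(2s)}$. By \eqref{conditional}, the part on $\{s_0<\sigma\le T\}$ is at least $cz^{-1}\ln(T/s_0)$.

Finally, $\PP(\sigma>T)\le T^{-1/2}$, and $X^1_T$ is centered normal with variance $T$. Therefore
$$\E\big[|X^1_T|;\sigma>T\big]\le\sqrt{2\ln T}+\E\big[|X^1_T|;|X^1_T|>\sqrt{2T\ln T}\big]\le\sqrt{2\ln T}+1.$$
So the part on $\{\sigma>T\}$ is at least $-\sqrt{2\ln T}-1-\zeta$.

For fixed $n$ and large $T$, the sum of the three parts is positive. By Lemma \ref{lemTransfer}, $\gamma_n>\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{thmUpper}$(i)$ gives $\gamma_n\le\lambda_n$, so the upper bound follows from \eqref{lambda}. By \eqref{defz}, $z^2=2\ln n+2\ln z\ge\ln n$. For large $n$, Theorem \ref{thmLower} thus gives
$$\gamma_n^2\ge z^2+2\ln z-C=2\ln n+4\ln z-C\ge2\ln n+2\ln\ln n-C.$$
The finitely many remaining values of $n$ are covered by increasing $C$.
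\end{proof}

\begin{thebibliography}{HLPR20}

\bibitem[AABR09]{AABR} J.~Abernethy, A.~Agarwal, P.~L. Bartlett, and A.~Rakhlin. A stochastic view of optimal regret through minimax duality. In \emph{COLT}, 2009.

\bibitem[AB09]{AB} J.-Y. Audibert and S.~Bubeck. Minimax policies for adversarial and stochastic bandits. In \emph{COLT}, 2009.

\bibitem[C+26]{Cai} Y.~Cai et al. Prediction with expert advice: anytime regret with many experts matches the fixed-time constant. Preprint, 2026. Quoted from memory.

\bibitem[CB+97]{CFH} N.~Cesa-Bianchi, Y.~Freund, D.~Haussler, D.~P. Helmbold, R.~E. Schapire, and M.~K. Warmuth. How to use expert advice. \emph{J. ACM}, 44, 1997.

\bibitem[CBL06]{CL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[CZ10]{CZ} A.~Chernov and F.~Zhdanov. Prediction with expert advice under discounted loss. In \emph{ALT}, 2010.

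\bibitem[Dav76]{Davis} B.~Davis. On the $L^p$ norms of stochastic integrals and other martingales. \emph{Duke Math. J.}, 43, 1976.

\bibitem[EKJ98]{EJ} N.~El~Karoui and M.~Jeanblanc-Picqu\'e. Optimization of consumption with labor income. \emph{Finance Stoch.}, 2, 1998.

\bibitem[EK86]{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[GPS16]{GPS} N.~Gravin, Y.~Peres, and B.~Sivan. Towards optimal algorithms for prediction with expert advice. In \emph{SODA}, 2016.

\bibitem[HLPR20]{HLPR} N.~J.~A. Harvey, C.~Liaw, E.~Perkins, and S.~Randhawa. Optimal anytime regret for two experts. In \emph{FOCS}, 2020.

\bibitem[HLP24]{HLP1} N.~J.~A. Harvey, C.~Liaw, and V.~S. Portella. Continuous prediction with experts' advice. \emph{J. Mach. Learn. Res.}, 25, 2024.

\bibitem[HLP]{HLP2} N.~J.~A. Harvey, C.~Liaw, and V.~S. Portella. On the expected infinity-norm of high-dimensional martingales. Preprint. Quoted from memory.

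\bibitem[HP93]{HP} H.~He and H.~F. Pag\`es. Labor income, borrowing constraints, and equilibrium asset prices. \emph{Econom. Theory}, 3, 1993.

\bibitem[LS14]{LS} H.~Luo and R.~E. Schapire. Towards minimax online learning with unknown time horizon. In \emph{ICML}, 2014.

\bibitem[MS18]{MS} O.~Mostovyi and M.~S\^irbu. Optimal investment and consumption with labor income in incomplete markets. arXiv preprint, 2018.

\bibitem[N+21]{Neg} J.~Negrea, B.~Bilodeau, N.~Campolongo, F.~Orabona, and D.~M. Roy. Minimax optimal quantile and semi-adversarial regret via root-logarithmic regularizers. In \emph{NeurIPS}, 2021.

\bibitem[RS70]{RS} H.~Robbins and D.~Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.}, 41, 1970.

\bibitem[Wil74]{Wil} D.~Williams. Path decomposition and continuity of local time for one-dimensional diffusions, I. \emph{Proc. London Math. Soc.}, 28, 1974.

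\bibitem[ZCP22]{ZCP} Z.~Zhang, A.~Cutkosky, and I.~Paschalidis. PDE-based optimal strategy for unconstrained online learning. In \emph{ICML}, 2022.

\end{thebibliography}
\end{document}
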